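\documentclass[oneside]{article}
\usepackage[a4paper, total={6in, 8.5in}]{geometry}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\e}{\varepsilon}
\newcommand{\rto}{\overset{R}{\to}}
\newcommand{\wto}{\rightharpoonup}
\newcommand{\mf}{\mathcal{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\DeclareMathOperator{\dist}{dist}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{assumption}{Assumption}

\begin{document}
\title{Short proofs for the homogenisation of rugose boundaries\\ in nematic liquid crystals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ceuca, Taylor and Zarnescu showed that a finely corrugated wall acts on a nematic liquid crystal through an effective surface energy. They proved a general $\Gamma$-convergence theorem and, in a periodic slab, an $L^2$ error estimate of order $\e^{1-1/p}$ for each finite $p>2$. We give short proofs of both results in full generality. The first follows from one change of variables, supported in a layer as thin as the corrugation. The second follows by testing the equation for the error with the error itself and with its horizontal average. This argument also gives the optimal order $\e$.
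\end{abstract}

\section{Introduction}

The molecules of a nematic liquid crystal prefer certain orientations relative to the wall of their container. If the wall carries grooves of depth and width comparable to a small number $\e$, then its position converges as $\e\to0$, but its normal and its area element need not. The material therefore behaves as though it were bounded by a smooth wall with a different anchoring energy. Ceuca, Taylor and Zarnescu \cite{CTZ} made this precise in two main theorems: a $\Gamma$-convergence result for a large class of energies \cite[Theorems 1.1 and 2.1]{CTZ}, and an error estimate for a quadratic energy in a slab \cite[Theorems 1.2 and 4.1]{CTZ}. The purpose of this work is to give simpler proofs of both.

Scalar versions of the problem have a long history. The change of a Robin coefficient under boundary oscillations is studied in \cite{AB,CFP,DD,FHL}, and Young measures were used to describe rough walls in fluid mechanics in \cite{BFNW}. For periodic walls, errors of order $\sqrt\e$ in $W^{1,2}$ are known \cite{BCFP,FHL}. Finer approximations are usually built from boundary layer correctors, which requires solving cell problems on a half-infinite strip and proving decay of their solutions; see, for instance, \cite{FHL,MX}.

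Our proofs use two known devices. The first is a bi-Lipschitz map between nearby domains that moves only a set of small measure. Such maps are used in spectral stability theory by Barbatis, Burenkov and Lamberti \cite{BBL}, and by Ferrero and Lamberti \cite{FL} following Arrieta and Lamberti \cite{AL}. Our Lemma~\ref{lem:map} is a version, in normal coordinates, of the map in \cite{FL}. The second is the familiar splitting of a periodic function into its mean and its oscillation. Our contribution is to show that, once these are applied as below, most of the constructions in \cite{CTZ} can be dropped.

\subsection{Models of liquid crystals}

The state of the material is a map with values in a finite dimensional Euclidean space $V$. In the Landau-de Gennes theory, $V$ is the space $\mathrm{Sym}_0(N)$ of symmetric traceless $N\times N$ matrices. In the Oseen-Frank theory, $V=\R^3$ and the energy density is $+\infty$ off the unit sphere. To cover both, we allow densities that are lower semicontinuous and may be infinite.

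\subsection{Outline of the paper and main results}

The two sections that follow are independent of each other, and neither uses any result of \cite{CTZ}.

\subsubsection{Summary of Section \ref{sec:gamma}}

We consider energies with an interior and a surface term on domains $\Omega_\e$ whose boundaries are normal graphs over $\partial\Omega$, of height $O(\e)$ and bounded slope. Theorem~\ref{thm:gamma} states that in the $\Gamma$-limit the interior density is unchanged, while the surface density is averaged over the limiting distribution of slopes.

The proof in \cite{CTZ} has three separate constructions. Compactness comes from extensions by zero. Traces are compared by deforming a collar of fixed width, after which an approximation argument identifies the limit. Recovery sequences come from an extension by reflection. We use a single map $\Phi_\e:\Omega\to\Omega_\e$, equal to the identity outside a layer of width $O(\e)$. Since the layer shrinks, convergence of $u_\e$ on the varying domains is the same as weak convergence of $u_\e\circ\Phi_\e$ in $W^{1,p}(\Omega)$. This gives compactness and convergence of traces at once. For the same reason, $u\circ\Phi_\e^{-1}$ is a recovery sequence.

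\subsubsection{Summary of Section \ref{sec:error}}

Let $Q_\e$ minimise the quadratic energy in a slab with one periodically corrugated wall, and let $Q_0$ minimise the homogenised energy. Theorem~\ref{thm:error} gives
\[
\|Q_0-Q_\e\|_{L^2(\Omega_\e)}\le C\e ,
\]
which contains the bounds $C\e^{(p-1)/p}$, $2<p<\infty$, of \cite{CTZ}. The order $\e$ is the one suggested by boundary layer expansions, and it is optimal.

The argument in \cite{CTZ} uses $W^{2,p}$ regularity, fractional trace norms, a uniform extension operator and a dual problem. It ends with a $W^{2,2}$ estimate for the flattened dual problem, whose constant has to be independent of $\e$. That independence does not follow directly from standard regularity theory, since the leading coefficients contain the slope of the wall and so are not uniformly Lipschitz. We need none of these tools, and no correctors. By uniqueness, the error has the same small period as the wall, so it is close to its horizontal average. The average is constant along the wall, and as a test function it sees only the integral of the boundary residual, which is $O(\e)$.

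\section{$\Gamma$-convergence for general energies}\label{sec:gamma}

Throughout, limits are taken along an arbitrary sequence $\e\to0$, and $C$ denotes positive constants independent of $\e$.

\subsection{Assumptions and statement of the result}

\subsubsection{Geometric assumptions}

\begin{assumption}[Domains]\label{ass:domains}
The set $\Omega\subset\R^N$ is a bounded domain with $C^2$ boundary $\Gamma$ and outer normal $\nu$. The sets $\Omega_\e$ are open, and $D=\Omega\cup\bigcup_\e\Omega_\e$ is bounded. Each compact subset of $\Omega$ lies in $\Omega_\e$ for small $\e$, and each compact subset of $\R^N\setminus\overline\Omega$ is disjoint from $\Omega_\e$ for small $\e$. The map $x\mapsto x+\varphi_\e(x)\nu(x)$ is a bijection from $\Gamma$ to $\Gamma_\e=\partial\Omega_\e$, where $\varphi_\e\in W^{1,\infty}(\Gamma)$ and, for some $K>0$,
\[
|\varphi_\e|\le K\e,\qquad |\nabla_\Gamma\varphi_\e|\le K .
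\]
\end{assumption}

We write $\gamma_\e$ for the area element of this parametrisation, $\nu_\e$ for the outer normal to $\Omega_\e$, and $\tilde\nu_\e(x)=\nu_\e(x+\varphi_\e(x)\nu(x))$. The vector field
\[
\zeta_\e=\nu-\nabla_\Gamma\varphi_\e ,
\]
denoted by $\hat D\varphi_\e$ in \cite{CTZ}, takes values in the compact set $Z=\{v\in\R^N:1\le|v|\le1+K\}$.

\begin{assumption}[Slopes]\label{ass:young}
The fields $\zeta_\e$ generate a Young measure $(\mu_x)_{x\in\Gamma}$ (see \cite{Ball}). That is, $(\mu_x)$ is a measurable family of probability measures on $Z$ such that
\begin{equation}\label{eq:young}
\int_\Gamma G(x,\zeta_\e(x))\,dS\to\int_\Gamma\int_Z G(x,v)\,d\mu_x(v)\,dS
\end{equation}
whenever $G(x,v)=\chi(x)\psi(v)$ with $\chi\in L^1(\Gamma)$ and $\psi\in C(Z)$.
\end{assumption}

Sums of such products are dense in $L^1(\Gamma;C(Z))$, and both sides of \eqref{eq:young} are bounded by the norm of $G$ in that space. Hence \eqref{eq:young} holds for every $G$ that is measurable in $x$, continuous in $v$, and dominated by an integrable function of $x$. The choice $G=|v\cdot\nu(x)-1|$ shows that $\mu_x$ is carried by $\nu(x)+T_x\Gamma$ for almost every $x$.

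\subsubsection{Assumptions on the energy}

Fix $1<p<\infty$ and $1\le q<p^*$, where $p^*=\frac{(N-1)p}{N-p}$ for $p<N$ and $p^*=\infty$ otherwise.

\begin{assumption}[Interior density]\label{ass:F}
The function $F:(V\otimes\R^N)\times V\times D\to[0,\infty]$ is jointly measurable (Borel in $(A,u)$, Lebesgue in $x$), lower semicontinuous in $(A,u)$ and convex in $A$. Moreover:
\begin{enumerate}
\item[(a)] $F(A,u,x)\ge C^{-1}(|A|^p+|u|^p-1)$;
\item[(b)] for each $\Lambda>1$ there is $C_\Lambda$ such that $F(AL,u,y)\le C_\Lambda(1+F(A,u,x))$ for all $A,u,x,y$ and all invertible $L\in\R^{N\times N}$ with $|L|,|L^{-1}|\le\Lambda$;
\item[(c)] $\int_\Omega F(\nabla u,u,x)\,dx<\infty$ for some $u\in W^{1,p}(\Omega,V)$.
\end{enumerate}
\end{assumption}

\begin{remark}
In \cite{CTZ}, $F$ is a Carath\'eodory function with $F_h\le F\le C_1F_h$, where $F_h$ is independent of $x$ and $F_h(AL,u)\le C(F_h(A,u)+1)$ for $L$ as in (b). Chaining these three inequalities gives (b), so every density admitted there is admitted here.
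\end{remark}

\begin{assumption}[Surface density]\label{ass:w}
The function $w:\Gamma\times\mathbb S^{N-1}\times V\to[0,\infty)$ is measurable in $x$. For almost every $x$, and all values of the other variables,
\begin{align*}
w(x,n,u)&\le C(1+|u|^q),\\
|w(x,n,u)-w(x,n',u)|&\le C(1+|u|^q)\,|n-n'|,\\
|w(x,n,u)-w(x,n,u')|&\le C(1+|u|^{q-1}+|u'|^{q-1})\,|u-u'| .
\end{align*}
\end{assumption}

Let $P_\Gamma$ be the nearest point projection onto $\Gamma$. On $W^{1,p}(\Omega_\e,V)$ and $W^{1,p}(\Omega,V)$ respectively, we define the energies, with values in $[0,\infty]$,
\begin{align*}
\mf_\e(u)&=\int_{\Omega_\e}F(\nabla u,u,x)\,dx+\int_{\Gamma_\e}w(P_\Gamma x,\nu_\e,u)\,dS,\\
\mf(u)&=\int_{\Omega}F(\nabla u,u,x)\,dx+\int_{\Gamma}w_h(x,u)\,dS,
\end{align*}
where
\[
w_h(x,u)=\int_{\nu(x)+T_x\Gamma}w\Big(x,\frac v{|v|},u\Big)\,|v|\,d\mu_x(v).
\]

\subsubsection{Convergence on varying domains}

For a Sobolev function $u$ on an open set, let $Ju$ be the pair $(u,\nabla u)$ extended by zero to $\R^N$.

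\begin{definition}[Rugose convergence, \cite{CTZ}]
For $u_\e\in W^{1,p}(\Omega_\e,V)$ and $u\in W^{1,p}(\Omega,V)$, we write $u_\e\rto u$ if $Ju_\e\wto Ju$ in $L^p(\R^N)$.
\end{definition}

The definition in \cite{CTZ} also asks that $u_\e\wto u$ in $W^{1,p}(U,V)$ for open $U\subset\subset\Omega$. This follows by restriction to $U$, so the two definitions agree.

\begin{theorem}[Ceuca, Taylor and Zarnescu]\label{thm:gamma}
Under Assumptions \ref{ass:domains}--\ref{ass:w}, the following hold.
\begin{enumerate}
\item[(i)] For every $f\in L^q(\Gamma,V)$, we have $w(\cdot,\tilde\nu_\e,f)\gamma_\e\wto w_h(\cdot,f)$ in $L^1(\Gamma)$.
\item[(ii)] If $\mf_\e(u_\e)$ is bounded, then a subsequence of $u_\e$ converges in the rugose sense.
\item[(iii)] If $u_\e\rto u$, then $\liminf\mf_\e(u_\e)\ge\mf(u)$.
\item[(iv)] For every $u\in W^{1,p}(\Omega,V)$ there are $u_\e\rto u$ with $\mf_\e(u_\e)\to\mf(u)$.
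\item[(v)] If each $u_\e$ minimises $\mf_\e$, then a subsequence converges in the rugose sense to a minimiser of $\mf$.
\end{enumerate}
In particular, the energies $\mf_\e$ are equicoercive and $\Gamma$-converge to $\mf$.
\end{theorem}

\subsection{Proof of $\Gamma$-convergence}

Besides Rellich's theorem and the area formula, we use three classical facts about fixed domains.
\begin{itemize}
\item Composition with a bi-Lipschitz map preserves $W^{1,p}$ and obeys the chain rule \cite[Theorem 2.2.2]{Ziemer}. By density of Lipschitz functions, it also commutes with taking traces.
\item The trace map $W^{1,p}(\Omega)\to L^q(\Gamma)$ is compact for $q<p^*$ \cite[Chapter 2, Section 6]{Necas}.
\item Ioffe's theorem \cite{Ioffe}, \cite[Theorem 5.8]{AFP}: let $U$ be bounded and open, and let $F\ge0$ be measurable, lower semicontinuous and convex as in Assumption~\ref{ass:F}. If $u_j\to u$ and $A_j\wto A$ in $L^1(U)$, then $\int_UF(A,u,x)\,dx\le\liminf\int_UF(A_j,u_j,x)\,dx$.
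\end{itemize}

\subsubsection{Reduction to a fixed domain}

Let $\Sigma_\e=\{x:\dist(x,\Gamma)\le2K\e\}$, and note that $|\Sigma_\e|\to0$.

\begin{lemma}\label{lem:map}
For small $\e$ there is a bijection $\Phi_\e$ of $\R^N$ such that $\Phi_\e$ and $\Phi_\e^{-1}$ are $C$-Lipschitz, and
\[
\Phi_\e(\Omega)=\Omega_\e,\qquad \Phi_\e(x)=x+\varphi_\e(x)\nu(x)\ \text{ on }\Gamma,\qquad \Phi_\e(x)=x\ \text{ outside }\Sigma_\e .
\]
\end{lemma}

\begin{proof}
Choose $\delta>0$ so that $(s,t)\mapsto s+t\nu(s)$ is a bi-Lipschitz map of $\Gamma\times[-\delta,\delta]$ onto the collar $\{\dist(\cdot,\Gamma)\le\delta\}$, in which $\Omega$ is given by $t<0$. For small $\e$ we have $4K\e<\delta$, and $\Omega_\e$ agrees with $\Omega$ on $\{\dist(\cdot,\Gamma)\ge\delta\}$. Each normal segment of the collar then starts in $\Omega_\e$, ends outside it, and meets $\Gamma_\e$ only at $t=\varphi_\e(s)$. So in the collar $\Omega_\e$ is given by $t<\varphi_\e(s)$.

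Let $\Phi_\e$ be the identity off the collar, and in the collar let it be
\[
(s,t)\mapsto(s,T(s,t)),\qquad T(s,t)=t+\varphi_\e(s)\Big(1-\frac{|t|}{2K\e}\Big)_+ .
\]
Then $T(s,0)=\varphi_\e(s)$, and $T=t$ for $|t|\ge2K\e$. Also $\frac12\le\partial_tT\le\frac32$, and $T$ is $C$-Lipschitz in $s$. Thus $\Phi_\e$ maps each normal segment increasingly onto itself, which gives bijectivity and the three identities. Moreover $|t-t'|\le2|T(s,t)-T(s',t')|+C|s-s'|$. Hence $\Phi_\e$ and $\Phi_\e^{-1}$ are $C$-Lipschitz near every point of $\R^N$, and therefore globally.
\end{proof}

For $u_\e\in W^{1,p}(\Omega_\e,V)$ we put $\hat u_\e=u_\e\circ\Phi_\e$. By the chain rule,
\begin{equation}\label{eq:norms}
C^{-1}\|u_\e\|_{W^{1,p}(\Omega_\e)}\le\|\hat u_\e\|_{W^{1,p}(\Omega)}\le C\|u_\e\|_{W^{1,p}(\Omega_\e)} .
\end{equation}

\begin{lemma}\label{lem:equiv}
We have $u_\e\rto u$ if and only if $\hat u_\e\wto u$ in $W^{1,p}(\Omega,V)$.
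\end{lemma}

\begin{proof}
The two statements say that $Ju_\e\wto Ju$ and that $J\hat u_\e\wto Ju$ in $L^p$. If either holds, both sequences are bounded, by \eqref{eq:norms}. Their difference vanishes outside $\Sigma_\e$, so its pairing with any $\psi\in L^{p/(p-1)}$ is bounded by $C\|\psi\|_{L^{p/(p-1)}(\Sigma_\e)}\to0$.
\end{proof}

\subsubsection{Surface terms}

\begin{lemma}\label{lem:surface}
If $f_\e\to f$ in $L^q(\Gamma,V)$, then $w(\cdot,\tilde\nu_\e,f_\e)\gamma_\e\wto w_h(\cdot,f)$ in $L^1(\Gamma)$.
\end{lemma}

\begin{proof}
At a point $x$ where $\varphi_\e$ is differentiable, consider the map $B=I+\varphi_\e D\nu=I+O(\e)$ of $T_x\Gamma$ to itself, and put $\eta=B^{-T}\nabla_\Gamma\varphi_\e$. The parametrisation of $\Gamma_\e$ has differential $\tau\mapsto B\tau+(\eta\cdot B\tau)\nu$. This is $B$ followed by the graph map of a linear function with gradient $\eta$. As $\Omega_\e$ lies below the graph,
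\[
\tilde\nu_\e=\frac{\nu-\eta}{|\nu-\eta|}=\frac{\zeta_\e}{|\zeta_\e|}+O(\e),\qquad
\gamma_\e=|\nu-\eta|\det B=|\zeta_\e|+O(\e),
\]
uniformly in $x$. With $G(x,v)=w(x,v/|v|,f(x))\,|v|$, Assumption~\ref{ass:w} gives
\[
|w(\cdot,\tilde\nu_\e,f_\e)\gamma_\e-G(\cdot,\zeta_\e)|\le C(1+|f_\e|^{q-1}+|f|^{q-1})|f_\e-f|+C\e(1+|f|^q).
\]
The right-hand side tends to zero in $L^1(\Gamma)$ by H\"older's inequality. Since $|G|\le C(1+|f|^q)$ on $\Gamma\times Z$, we may apply \eqref{eq:young} to $\chi G$ for any $\chi\in L^\infty(\Gamma)$. This gives $G(\cdot,\zeta_\e)\wto w_h(\cdot,f)$.
\end{proof}

\subsubsection{Proof of Theorem \ref{thm:gamma}}

\begin{proof}
(i) Take $f_\e=f$ in Lemma~\ref{lem:surface}.

(ii) By $w\ge0$, Assumption~\ref{ass:F}(a) and \eqref{eq:norms}, the sequence $\hat u_\e$ is bounded in $W^{1,p}(\Omega,V)$. Extract a weakly convergent subsequence and apply Lemma~\ref{lem:equiv}.

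(iii) Let $u_\e\rto u$. By Lemma~\ref{lem:equiv} and the compact embeddings, $\hat u_\e\to u$ in $L^p(\Omega)$ and in $L^q(\Gamma)$. Lemma~\ref{lem:surface} then gives
\begin{equation}\label{eq:surface}
\int_{\Gamma_\e}w(P_\Gamma x,\nu_\e,u_\e)\,dS=\int_\Gamma w(x,\tilde\nu_\e,\hat u_\e)\gamma_\e\,dS\to\int_\Gamma w_h(x,u)\,dS<\infty .
\end{equation}
On an open set $U\subset\subset\Omega$ we have $u_\e=\hat u_\e$ for small $\e$. By $F\ge0$ and Ioffe's theorem,
\[
\liminf\int_{\Omega_\e}F(\nabla u_\e,u_\e,x)\,dx\ge\int_UF(\nabla u,u,x)\,dx .
\]
Let $U$ increase to $\Omega$ and add \eqref{eq:surface}.

(iv) Take $u_\e=u\circ\Phi_\e^{-1}$. Then $\hat u_\e=u$, so $u_\e\rto u$. By (iii), it is enough to prove $\limsup\mf_\e(u_\e)\le\mf(u)$ when $\mf(u)<\infty$. Outside $\Sigma_\e$, neither the domain nor the function has changed. Inside $\Sigma_\e$, we change variables and use Assumption~\ref{ass:F}(b) with $L=(\nabla\Phi_\e(x))^{-1}$ and $y=\Phi_\e(x)$. This gives
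\[
\int_{\Omega_\e}F(\nabla u_\e,u_\e,y)\,dy\le\int_\Omega F(\nabla u,u,x)\,dx+C\int_{\Omega\cap\Sigma_\e}\big(1+F(\nabla u,u,x)\big)\,dx .
\]
The last integrand is a fixed integrable function, so the last term tends to zero. Now add \eqref{eq:surface}.

(v) By minimality and (iv), $\limsup\mf_\e(u_\e)\le\mf(v)$ for every $v\in W^{1,p}(\Omega,V)$. The right-hand side is finite for some $v$, by Assumption~\ref{ass:F}(c). So (ii) gives a subsequence with a rugose limit $u$, and (iii) gives $\mf(u)\le\mf(v)$ for every $v$.
\end{proof}

\section{Error estimates in a periodic slab}\label{sec:error}

\subsection{Setting of the problem}

Fix $c,w_0,R>0$ and a $2\pi$-periodic profile $\varphi$. Let $\T=\R/2\pi\mathbb Z$, $\varphi_\e(x)=\e\varphi(x/\e)$ and $\beta=w_0/2$.

\begin{assumption}\label{ass:slab}
The profile $\varphi$ is Lipschitz and non-negative, $1/\e$ is a positive integer, and the height $h=\e\|\varphi\|_\infty$ of the crests is at most $R/2$.
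\end{assumption}

This includes the setting of \cite{CTZ}, where $\varphi$ is $C^2$ and $1/\e$ is even. The rugose and the flat slab are
\[
\Omega_\e=\{(x,y)\in\T\times\R:\varphi_\e(x)<y<R\},\qquad\Omega_0=\T\times(0,R).
\]
Their lower walls are $\Gamma_\e$ and $\Gamma_0$, and their common upper wall is $\Gamma_R$. With $\nu_\e$ and $\nu_R$ the outer normals on $\Gamma_\e$ and $\Gamma_R$, let $Q_\e^0=\nu_\e\otimes\nu_\e-\frac12I$ and $Q_R=\nu_R\otimes\nu_R-\frac12I$. Writing $d\sigma$ for arclength and $|\Gamma_\e|$ for the length of $\Gamma_\e$, we put
\begin{equation}\label{eq:effective}
\gamma=\frac{|\Gamma_\e|}{2\pi},\qquad w_{ef}=\gamma w_0,\qquad Q_{ef}=\frac1{|\Gamma_\e|}\int_{\Gamma_\e}Q^0_\e\,d\sigma .
\end{equation}
The curve $\Gamma_\e$ consists of $1/\e$ copies of one period of the graph of $\varphi$, each scaled by $\e$. So these quantities do not depend on $\e$, and they are the effective coefficients of \cite{CTZ}. For $W^{1,2}$ maps with values in $\mathrm{Sym}_0(2)$, the two energies are
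\begin{align*}
\mf_\e(Q)&=\int_{\Omega_\e}\big(|\nabla Q|^2+c|Q|^2\big)+\frac{w_0}2\int_{\Gamma_\e}|Q-Q_\e^0|^2\,d\sigma+\frac{w_0}2\int_{\Gamma_R}|Q-Q_R|^2\,d\sigma,\\
\mf_0(Q)&=\int_{\Omega_0}\big(|\nabla Q|^2+c|Q|^2\big)+\frac{w_{ef}}2\int_{\Gamma_0}|Q-Q_{ef}|^2\,d\sigma+\frac{w_0}2\int_{\Gamma_R}|Q-Q_R|^2\,d\sigma .
\end{align*}
By the Lax--Milgram theorem they have unique minimisers $Q_\e$ and $Q_0$.

\subsection{Statement of the result}

\begin{theorem}\label{thm:error}
Under Assumption~\ref{ass:slab},
\[
\|Q_0-Q_\e\|_{L^2(\Omega_\e)}\le C\e,
\]
where $C$ depends only on $c$, $w_0$, $R$, $\|\varphi\|_\infty$, $\|\varphi'\|_\infty$ and $\|Q_0\|_{W^{1,\infty}(\Omega_0)}$. As $\e\le1$, the error is also at most $C\e^{(p-1)/p}$ for every $p\in(2,\infty)$.
\end{theorem}

From now on, all constants depend only on the quantities just listed. We write $\|\cdot\|$ for the norm of $L^2(\Omega_\e)$. We collect the terms of order zero in the inner product
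\[
\langle u,v\rangle_*=c\int_{\Omega_\e}u\cdot v+\beta\int_{\Gamma_\e\cup\Gamma_R}u\cdot v\,d\sigma,\qquad \|v\|_*=\langle v,v\rangle_*^{1/2}.
\]

\subsection{Two integral inequalities}

\begin{lemma}[The residual]\label{lem:residual}
The error $u=Q_0-Q_\e$ is $2\pi\e$-periodic in $x$, and
\begin{equation}\label{eq:error}
\int_{\Omega_\e}\nabla u\cdot\nabla v+\langle u,v\rangle_*=\int_{\Gamma_\e}g\cdot v\,d\sigma\qquad\text{for all }v\in W^{1,2}(\Omega_\e,\mathrm{Sym}_0(2)),
\end{equation}
where $|g|\le C$ and $\big|\int_{\Gamma_\e}g\,d\sigma\big|\le C\e$.
\end{lemma}

\begin{proof}
The energy $\mf_\e$ is invariant under horizontal translation by $2\pi\e$, and $\mf_0$ is invariant under all horizontal translations. By uniqueness, $Q_\e$ is $2\pi\e$-periodic in $x$ and $Q_0$ depends only on $y$. The Euler--Lagrange equations for $Q_0$ are therefore
\begin{equation}\label{eq:ode}
Q_0''=cQ_0,\qquad Q_0'(0)=\beta\gamma\big(Q_0(0)-Q_{ef}\big),\qquad Q_0'(R)=\beta\big(Q_R-Q_0(R)\big),
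\end{equation}
and $Q_0$ is smooth on $[0,R]$. Green's formula for $Q_0$ and the weak equation for $Q_\e$ read
\begin{align*}
\int_{\Omega_\e}\nabla Q_0\cdot\nabla v+\langle Q_0,v\rangle_*&=\int_{\Gamma_\e}(\partial_{\nu_\e}Q_0+\beta Q_0)\cdot v\,d\sigma+\beta\int_{\Gamma_R}Q_R\cdot v\,d\sigma,\\
\int_{\Omega_\e}\nabla Q_\e\cdot\nabla v+\langle Q_\e,v\rangle_*&=\beta\int_{\Gamma_\e}Q^0_\e\cdot v\,d\sigma+\beta\int_{\Gamma_R}Q_R\cdot v\,d\sigma .
\end{align*}
Subtracting gives \eqref{eq:error} with $g=\partial_{\nu_\e}Q_0+\beta(Q_0-Q_\e^0)$, so $|g|\le C$.

On $\Gamma_\e$ we have $\nu_\e\,d\sigma=(\varphi_\e',-1)\,dx$. By \eqref{eq:effective}, the second equation in \eqref{eq:ode} says that $\beta\int_{\Gamma_\e}(Q_0(0)-Q_\e^0)\,d\sigma=2\pi Q_0'(0)$. Hence
\[
\int_{\Gamma_\e}g\,d\sigma=\int_\T\big(Q_0'(0)-Q_0'(\varphi_\e(x))\big)\,dx+\beta\int_{\Gamma_\e}\big(Q_0(y)-Q_0(0)\big)\,d\sigma .
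\]
Since $0\le\varphi_\e\le h$ and $Q_0''=cQ_0$, this has norm at most $2\pi h\,(c\|Q_0\|_\infty+\beta\gamma\|Q_0'\|_\infty)\le C\e$.
\end{proof}

For $v\in W^{1,2}(\Omega_\e,\mathrm{Sym}_0(2))$, we take the horizontal average above the crests and continue it as a constant into the grooves:
\[
\bar v(x,y)=\frac1{2\pi}\int_\T v\big(t,\max\{y,h\}\big)\,dt .
\]
Then $\bar v$ is in $W^{1,2}$ and is constant on $\Gamma_\e$. Its gradient vanishes for $y<h$, and is the horizontal average of $\nabla v$ for $y>h$. Consequently
\begin{equation}\label{eq:orth}
\int_{\Omega_\e}\nabla v\cdot\nabla\bar v=\|\nabla\bar v\|^2\ge0 .
\end{equation}

\begin{lemma}[The oscillation]\label{lem:poincare}
If $v$ is $2\pi\e$-periodic in $x$, then $\|v-\bar v\|_*^2\le C\e\|\nabla v\|^2$.
\end{lemma}

\begin{proof}
Let $z=v-\bar v$, so that $\|\nabla z\|\le\|\nabla v\|$ by \eqref{eq:orth}. For $y>h$, the function $z(\cdot,y)$ has mean zero and period $2\pi\e$. Wirtinger's inequality gives
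\begin{equation}\label{eq:wirtinger}
\|z\|_{L^2(\T\times(h,R))}\le\e\|\nabla z\| .
\end{equation}
For almost every $x$, the function $z(x,\cdot)$ is absolutely continuous on $[\varphi_\e(x),R]$, and its end values are the traces of $z$. Let $M(x)$ be the maximum of $|z(x,\cdot)|^2$ on this interval. We apply the fundamental theorem of calculus to $z$ below the height $h$, and to $|z|^2$ above it. As $R-h\ge R/2$, we get
\begin{align*}
M(x)&\le2\max_{h\le y\le R}|z(x,y)|^2+2h\int_{\varphi_\e(x)}^h|\partial_yz|^2\,dy\\
&\le\int_h^R\Big(\frac4R|z|^2+4|z||\partial_yz|\Big)\,dy+2h\int_{\varphi_\e(x)}^h|\partial_yz|^2\,dy .
\end{align*}
Integrate in $x$, and use the Cauchy--Schwarz inequality and \eqref{eq:wirtinger}. Since $d\sigma\le C\,dx$ on both walls,
\[
\|z\|_*^2\le C\int_\T M\,dx\le C\Big(\frac{4\e^2}R+4\e+2h\Big)\|\nabla z\|^2\le C\e\|\nabla v\|^2 .\qedhere
\]
\end{proof}

\subsection{Proof of the error estimate}

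\begin{proof}[Proof of Theorem~\ref{thm:error}]
First take $v=u$ in \eqref{eq:error}. As $|g|\le C$ and $|\Gamma_\e|\le C$, we obtain $\|\nabla u\|^2\le C\|u\|_*$. By Lemma~\ref{lem:poincare},
\begin{equation}\label{eq:first}
\|u-\bar u\|_*^2\le C\e\|u\|_* .
\end{equation}
Next take $v=\bar u$. On $\Gamma_\e$ this function equals a constant $m$, and $2\pi\beta|m|^2\le\|\bar u\|_*^2$. The gradient term is non-negative by \eqref{eq:orth}, so
\[
\langle u,\bar u\rangle_*\le m\cdot\int_{\Gamma_\e}g\,d\sigma\le C\e\|\bar u\|_* .
\]
Since $\|\bar u\|_*^2=\langle u,\bar u\rangle_*-\langle u-\bar u,\bar u\rangle_*$, it follows that $\|\bar u\|_*\le C\e+\|u-\bar u\|_*$. With \eqref{eq:first} and Young's inequality,
\[
\|u\|_*\le C\e+2\|u-\bar u\|_*\le C\e+C\sqrt{\e\|u\|_*}\le C\e+\tfrac12\|u\|_* .
\]
Therefore $\sqrt c\,\|u\|\le\|u\|_*\le C\e$.
\end{proof}

\begin{remark}[Optimality]
The exponent $1$ cannot be raised under Assumption~\ref{ass:slab}. For $\varphi\equiv1$ we have $\gamma=1$ and $Q_\e^0=Q_{ef}=Q_R$, and
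\[
Q_\e(y)=\frac{\beta\cosh\big(\sqrt c\,(y-\frac{R+\e}2)\big)}{\beta\cosh\ell+\sqrt c\,\sinh\ell}\,Q_R,\qquad\ell=\frac{\sqrt c\,(R-\e)}2 .
\]
The same formula with $\e=0$ gives $Q_0$. Its derivative in $\e$ at $0$ has the form $(a\cosh\theta+b\sinh\theta)Q_R$, with $\theta=\sqrt c\,(y-R/2)$ and $b\ne0$. Hence $\e^{-1}\|Q_0-Q_\e\|$ has a positive limit.
\end{remark}

\section{Concluding remarks}

The two arguments use different properties of the wall.
\begin{itemize}
\item The $\Gamma$-limit needs no periodicity. It rests on the fact that a wall of bounded slope can be flattened, with bounded distortion, inside a layer whose volume tends to zero.
\item The error estimate needs only a Lipschitz wall. Its proof also bounds the error by $C\e$ in $L^2$ of the walls, and recovers the known order $\sqrt\e$ in $W^{1,2}$. It does rely on the error having the period of the wall, so it does not apply as it stands to curved limiting walls or to data that vary slowly along the wall. These cases also lie outside the error estimate of \cite{CTZ}.
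\end{itemize}

\begin{thebibliography}{99}

\bibitem{AFP} L.~Ambrosio, N.~Fusco and D.~Pallara, \emph{Functions of Bounded Variation and Free Discontinuity Problems}, Oxford University Press, 2000.

\bibitem{AB} J.~M.~Arrieta and S.~M.~Bruschi, Rapidly varying boundaries in equations with nonlinear boundary conditions. The case of a Lipschitz deformation, \emph{Math. Models Methods Appl. Sci.} 17 (2007), 1555--1585.

\bibitem{AL} J.~M.~Arrieta and P.~D.~Lamberti, Higher order elliptic operators on variable domains. Stability results and boundary oscillations for intermediate problems, \emph{J. Differential Equations} 263 (2017), 4222--4266.

\bibitem{Ball} J.~M.~Ball, A version of the fundamental theorem for Young measures, in \emph{PDEs and Continuum Models of Phase Transitions}, Lecture Notes in Physics 344, Springer, 1989, 207--215.

\bibitem{BBL} G.~Barbatis, V.~I.~Burenkov and P.~D.~Lamberti, Stability estimates for resolvents, eigenvalues and eigenfunctions of elliptic operators on variable domains, arXiv:0810.3823.

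\bibitem{BCFP} D.~Borisov, G.~Cardone, L.~Faella and C.~Perugia, Uniform resolvent convergence for strip with fast oscillating boundary, arXiv:1206.1771.

\bibitem{BFNW} D.~Bucur, E.~Feireisl, \v S.~Ne\v casov\'a and J.~Wolf, On the asymptotic limit of the Navier--Stokes system on domains with rough boundaries, \emph{J. Differential Equations} 244 (2008), 2890--2908.

\bibitem{CTZ} R.-D.~Ceuca, J.~M.~Taylor and A.~Zarnescu, Effective surface energies in nematic liquid crystals as homogenised rugosity effects, arXiv:2108.11133.

\bibitem{CFP} G.~A.~Chechkin, A.~Friedman and A.~L.~Piatnitski, The boundary-value problem in domains with very rapidly oscillating boundary, \emph{J. Math. Anal. Appl.} 231 (1999), 213--234.

\bibitem{DD} E.~N.~Dancer and D.~Daners, Domain perturbation for elliptic equations subject to Robin boundary conditions, \emph{J. Differential Equations} 138 (1997), 86--132.

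\bibitem{FL} A.~Ferrero and P.~D.~Lamberti, Spectral stability of the Steklov problem, arXiv:2103.04991.

\bibitem{FHL} A.~Friedman, B.~Hu and Y.~Liu, A boundary value problem for the Poisson equation with multi-scale oscillating boundary, \emph{J. Differential Equations} 137 (1997), 54--93.

\bibitem{Ioffe} A.~D.~Ioffe, On lower semicontinuity of integral functionals. I, \emph{SIAM J. Control Optim.} 15 (1977), 521--538.

\bibitem{MX} P.~B.~Ming and X.~Xu, A multiscale finite element method for oscillating Neumann problem on rough domain, arXiv:1509.08384.

\bibitem{Necas} J.~Ne\v cas, \emph{Direct Methods in the Theory of Elliptic Equations}, Springer, 2012.

\bibitem{Ziemer} W.~P.~Ziemer, \emph{Weakly Differentiable Functions}, Springer, 1989.

\end{thebibliography}

\end{document}
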